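\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\glu}{{:}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nseq}{N^{\mathrm{seq}}}
\newcommand{\nfix}{N^{\mathrm{fix}}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\kl}{\mathrm{KL}}

\title{The minimax cost of total Sobol' indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many function evaluations are needed to estimate all
$d$ total Sobol' indices of a black box, each with root mean squared error
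$\eps$. For functions with kurtosis at most $\kappa$ and mean dimension at most
$\nu$, the answer is $(\kappa+\nu)/\eps^2$ up to absolute constants. It does not
depend on $d$, and no smoothness or sparsity is assumed. The optimal method is
sequential and need not be told $\nu$. For designs fixed in advance the answer is
$\kappa\min(d,\nu/\eps)/\eps^2$, so the standard design of Saltelli is optimal
among them when $d\le\nu/\eps$. We also find the cost of all total indices of sets
of up to $r$ variables. For fixed designs the order is exact, and bilinear
designs attain it. For sequential designs in high dimensions it is exact up to one
logarithm. A cost of order $\eps^{-2}$, uniformly in $d$, is possible if and only
if $r\le2$.
\end{abstract}

\section{Introduction}

The total Sobol' index of an input variable is the share of the variance of a
function $f$ that involves that variable, alone or in interactions. It is the
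usual criterion for deciding which inputs of a computer model can be frozen. The
standard way to estimate all $d$ of these indices takes $n$ random points and
redraws each coordinate of each point in turn. That requires $n(d+1)$ function
evaluations.

The factor $d$ is the main obstacle to using total indices on large models. It
was removed long ago for first order indices, and there has been a sustained
search for better designs for total ones. \citet{saltelli02} showed that the same
points also give the total indices of all pairs of variables. \citet{owen13}
placed such economies within a linear space of generalized Sobol' indices (GSIs)
and searched it for cheap estimators, many of them of bilinear form.
\citet{lopiano21} compared numerous designs experimentally and found the standard
one hard to beat. These studies leave open what the least possible cost is.

A simple example shows where savings might come from. Let $f$ be the indicator of
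a failure with small probability $\pi$, so that its kurtosis $\kappa$ is about
$1/\pi$. The standard design can require $n$ of order $\kappa/\eps^2$ to reach
accuracy $\eps$, and nearly all of the pairs it compares are $(0,0)$. The two
points of a pair are exchangeable, so it would be enough to perturb the points
where $f=1$. The cost of finding those points is then paid once, instead of $d$
times. Next, the total indices sum to the mean dimension $\nu$, which is often far
below $d$. Most of the indices are then small, and a small index needs few
perturbations. Very small ones need not even be separated from each other.

We turn these observations into an estimator for any $f$ with a finite fourth
moment, and we show that no other saving is possible beyond a constant factor. The
least cost of all total indices has order
\[
\frac{\kappa+\nu}{\eps^2}\quad\text{for sequential designs,}\qquad
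\frac{\kappa}{\eps^2}\min\Bigl(d,\frac\nu\eps\Bigr)\quad\text{for fixed designs.}
\]
The lower bounds apply to every estimator, including those based on quasi-Monte
Carlo points or fitted surrogates. We obtain corresponding results for
interactions of each fixed order.

Section~\ref{sec:back} gives notation and describes earlier work.
Section~\ref{sec:cost} defines the costs and states the main theorem.
Section~\ref{sec:fixed} presents the optimal fixed designs and
Section~\ref{sec:seq} presents the sequential ones. Section~\ref{sec:lower}
proves the lower bounds. Section~\ref{sec:compare} compares the two kinds of
design, and Section~\ref{sec:conc} lists what remains open.

\section{Background and notation}\label{sec:back}

Let $\cd=\{1,\dots,d\}$. Unless we say otherwise, $\bsx$ and $\bsz$ are
independent uniform points of $[0,1]^d$. The hybrid point $\bsx_{-u}\glu\bsz_u$
takes its coordinates in $u\subseteq\cd$ from $\bsz$ and the others from $\bsx$.
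The function $f$ is measurable, with mean $\mu$, variance $\sigma^2>0$ and finite
kurtosis
\[
\kappa(f)=\e(f(\bsx)-\mu)^4/\sigma^4 .
\]
Its ANOVA variance components are $\sigma^2_u$, with $\sigma^2_\varnothing=0$ and
$\sum_u\sigma^2_u=\sigma^2$. For a random variable $Y$ we write
$\|Y\|=(\e Y^2)^{1/2}$.

\subsection{Sobol' indices}

It is convenient to introduce a random set $U\subseteq\cd$ with
$\Pr(U=u)=\sigma^2_u/\sigma^2$. The normalized upper, or total, index of $u$
\citep{sobol93,homma96} is
\[
T_u=\overline\tau^2_u/\sigma^2=\Pr(U\cap u\ne\varnothing).
\]
We write $T_j$ for $T_{\{j\}}$. The indices are monotone and subadditive in $u$.
The mean dimension of $f$ is
\[
\nu(f)=\e|U|=\sum_{j=1}^dT_j .
\]
It follows that the indices of the parts of any partition of $\cd$ sum to at most
$\nu(f)$.

Let $A_1,\dots,A_\ell$ be disjoint subsets of $\cd$, and let
$S(A_1,\dots,A_\ell)$ be the probability that $U$ meets all of them. For
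$I\subseteq\{1,\dots,\ell\}$, let $\bsx^I$ be $\bsx$ with its coordinates in
$\bigcup_{i\in I}A_i$ replaced by those of $\bsz$. The formula of \citet{liu06}
for superset importance, with each $A_i$ treated as one variable, is
\begin{equation}\label{eq:square}
\sigma^2S(A_1,\dots,A_\ell)=2^{-\ell}\,\e\Bigl(\sum_I(-1)^{|I|}f(\bsx^I)\Bigr)^2 .
\end{equation}
For $\ell=1$ this is the familiar identity
$\sigma^2T_A=\frac12\e(f(\bsx)-f(\bsx_{-A}\glu\bsz_A))^2$ used by
\citet{jansen99}. Inclusion and exclusion give
\begin{equation}\label{eq:incexc}
T_{A_1\cup\dots\cup A_\ell}=\sum_{I\ne\varnothing}(-1)^{|I|+1}S(A_i:i\in I).
\end{equation}

\subsection{Related work}

First order indices can be estimated from a sample whose size does not involve
$d$ \citep{tarantola06,gamboa22}. For total indices, \citet{lopiano21}
experimented with allocating runs to variables after a warm-up phase.
\citet{decastro15} froze random subsets of variables in order to find the active
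ones in a sparse additive model. \citet{ron11} studied the query complexity of the
sum of the influences of a Boolean function. We know of no earlier minimax lower
bound for the vector of total indices, and of no earlier upper bound of order
$\eps^{-2}$ that is free of $d$ for the functions considered here.

Several of our tools come from elsewhere. Testing variables in groups goes back to
\citet{watson61}, and random groups are used in junta testing \citep{fischer04}.
The way we split groups is modeled on the two level hashing of \citet{fredman84}.
The split of a squared difference between its two endpoints is the balance
heuristic of \citet{veach95}, and our bound for resampling follows the one for
self-normalized importance sampling in \citet{agapiou17}. For failure indicators,
\citet{perrin19} estimate Sobol' indices from the failing points.
\citet{hickernell13} use a kurtosis bound to get guaranteed Monte Carlo accuracy.
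The lower bounds use an averaging argument of Assouad's type
\citep[see][]{tsybakov09}, hidden periods as in \citet{simon97}, and conditioning
on random coordinates as in \citet{raghavendra12}.

\section{The cost of a family of indices}\label{sec:cost}

Let $\cf(d,\kappa,\nu)$ be the set of functions on $[0,1]^d$ with
$\kappa(f)\le\kappa$ and $\nu(f)\le\nu$. They may be discontinuous, depend on every
variable, and have interactions of every order. Taking $\nu=d$ removes the second
constraint.

\begin{definition}
A \emph{sequential} procedure evaluates $f$ at points chosen using the earlier
values and auxiliary random numbers. It then stops and reports estimates
$\hat T_u$. It has a \emph{fixed design} if the points and their number depend on
the auxiliary random numbers alone. Its \emph{cost} is the supremum over
$\cf(d,\kappa,\nu)$ of the expected number of evaluations. The quantities
$\nseq_r$ and $\nfix_r$ are the infima of this cost, over procedures of each kind
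that satisfy
\[
\max_{1\le|u|\le r}\|\hat T_u-T_u\|\le\eps\quad\text{for all }f\in\cf(d,\kappa,\nu).
\]
\end{definition}

The constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $r$. For
$r=1$ they are absolute.

\begin{theorem}\label{thm:main}
For each $r\ge1$ there is an $\eps_r>0$ such that the following hold whenever
$0<\eps\le\eps_r$, $\kappa\ge2$, $2\le\nu\le d$ and $d>r$. Put
$s=\lceil r/2\rceil$.
\begin{enumerate}
\item[(a)] For single variables,
\[
\nseq_1\asymp\frac{\kappa+\nu}{\eps^2}.
\]
\item[(b)] For every $r\ge1$,
\[
\nfix_r\asymp\frac{\kappa}{\eps^2}\min\Bigl(d,\frac\nu\eps\Bigr)^{s}.
\]
\item[(c)] For $r\ge2$, let
\[
\Phi_r=\frac\kappa{\eps^2}+\min\biggl\{\Bigl(\frac\nu\eps\Bigr)^r,\
\frac\kappa{\eps^2}\Bigl(\frac\nu\eps\Bigr)^{s}\biggr\}.
\]
Then $\nseq_r\lesssim\Phi_r$ for every $d$, and
$\nseq_r\gtrsim\Phi_r/\log(\nu/\eps)$ when $d\ge\nu/\eps$.
\end{enumerate}
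\end{theorem}

The upper bounds are Propositions~\ref{prop:fixed} and~\ref{prop:seq}, together
with $\nseq_r\le\nfix_r$. The lower bounds are Propositions~\ref{prop:nu},
\ref{prop:kappa} and~\ref{prop:inter}. The same orders hold for the normalized
superset importances of all sets of size at most $r$, because passing between the
two families by inclusion and exclusion multiplies $\eps$ by at most $2^r$.

\section{Fixed designs}\label{sec:fixed}

We begin with the usual ratio estimator, allowing the redrawn set to be random.

\begin{lemma}\label{lem:ratio}
Let $\kappa(f)\le\kappa$, and let $A\subseteq\cd$ be random and independent of
$(\bsx,\bsz)$. Let $X$ be the average of $n$ independent copies of
$\frac12(f(\bsx)-f(\bsx_{-A}\glu\bsz_A))^2$, and let $Y$ be the average of $n$
independent copies of $\frac12(f(\bsx)-f(\bsz))^2$. The two averages may be
dependent. Put $\hat t=X/Y$ if $X<Y$ and $\hat t=1$ otherwise. Then
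$\|\hat t-\e T_A\|\le4\sqrt{\kappa/n}$.
\end{lemma}

\begin{proof}
Let $t=\e T_A\le1$, so that $\e X=\sigma^2t$ and $\e Y=\sigma^2$. In both cases
of the definition,
$\sigma^2|\hat t-t|\le|X-\sigma^2t|+|Y-\sigma^2|$. By Minkowski's inequality each
term in either average has norm at most $2\sqrt\kappa\,\sigma^2$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Under the conditions of Theorem~\ref{thm:main},
$\nfix_r\lesssim\kappa\eps^{-2}\min(d,\nu/\eps)^s$.
\end{proposition}

\begin{proof}
Take $n=\lceil64\kappa/\eps^2\rceil$ independent replicates. Each has a pair
$(\bsx,\bsz)$ and a partition of $\cd$ into $B$ groups. Evaluate $f(\bsz)$, and
also $f(\bsx^I)$ for every set $I$ of at most $s$ groups. The cost is
$\lesssim nB^s$.

For $|u|\le r$, divide the groups that meet $u$ into disjoint sets $I$ and $I'$ of
at most $s$ groups each, and let $\bar u$ be the union of all these groups. The
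points $\bsx^I$ and $\bsx^{I'}$ are independent on $\bar u$ and equal elsewhere.
Lemma~\ref{lem:ratio} therefore estimates $\e T_{\bar u}$ with error at most
$\eps/2$.

If the groups are the $B=d$ singletons, then $\bar u=u$. Alternatively, take
$B=\lceil2r\nu/\eps\rceil$ and assign the variables to groups independently and
uniformly, afresh in each replicate. Each $j\notin u$ then lies in $\bar u$ with
probability at most $r/B$, so $0\le\e T_{\bar u}-T_u\le r\nu/B\le\eps/2$.
\end{proof}

With singletons this is the design of \citet{saltelli02} when $r\le2$. For larger
$r$ it uses the pairing behind the bilinear GSIs of \citet{owen13}.

\section{Sequential designs}\label{sec:seq}

In this section $\kappa(f)\le\kappa$, and $m\ge1$ is an integer that will be of
order $1/\eps$. We read $0/0$ as $0$.

\subsection{Probes}

The first step replaces squared differences, which may have heavy tails, by coin
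tosses.

To build a \emph{pool}, let $n=\lceil4^{r+3}\kappa m^2\rceil$, and let $c$ be the
average of $f$ at $n$ independent uniform points. Put $w(\bsx)=(f(\bsx)-c)^2$.
Then evaluate $f$ at $n$ more independent uniform points $\bsx_1,\dots,\bsx_n$.

A \emph{probe} of a set $A$ draws $\bsx$ from $\bsx_1,\dots,\bsx_n$ with
probabilities proportional to $w(\bsx_i)$, or uniformly if these all vanish. It
draws a new uniform $\bsz$, evaluates $f$ at $\bsy=\bsx_{-A}\glu\bsz_A$, and
declares a \emph{hit} with probability
\[
\frac{(f(\bsx)-f(\bsy))^2}{2(w(\bsx)+w(\bsy))}\le1 .
\]
A probe costs one evaluation. Given the pool, probes are independent.

A probe of $A_1$ also gives a \emph{score} to any list $(A_1,\dots,A_\ell)$ of
$\ell\le r$ disjoint sets. The score is $0$ if there is no hit. After a hit it is
$2Z$, where
\[
Z=\frac{\bigl(\sum_I(-1)^{|I|}D_I\bigr)^2}{\sum_ID_I^2},\qquad
D_I=f(\bsx^I)-f(\bsx^{I\cup\{1\}}),
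\]
and the sums are over $I\subseteq\{2,\dots,\ell\}$. By the Cauchy--Schwarz
inequality, scores lie in $[0,2^r]$. For $\ell=1$ the score is twice the indicator
of a hit. For $\ell\ge2$ it takes at most $2^r$ further evaluations, which are made
only after a hit.

\begin{lemma}\label{lem:pool}
Fix $(A_1,\dots,A_\ell)$. Let $S=S(A_1,\dots,A_\ell)$, and let $S^*$ be the
conditional mean of the score given the pool. Then $\|S^*-S\|\le1/m$.
\end{lemma}

\begin{proof}
Condition on $c$. The mean score from the starting point $\bsx$ is
\[
\phi(\bsx)=\e_{\bsz}\frac{D_\varnothing^2Z}{w(\bsx)+w(\bsy)}\in[0,2^r].
\]
Suppose for the moment that $\bsx$ is uniform. Interchanging $\bsx_{A_1}$ and
$\bsz_{A_1}$ swaps $\bsx$ with $\bsy$ and negates every $D_I$. Therefore
$\e(w\phi)=\frac12\e(D_\varnothing^2Z)$. The interchanges of $\bsx_{A_i}$ and
$\bsz_{A_i}$ for $i\ge2$ preserve $Z$ and permute the $D_I$ transitively. So,
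by~\eqref{eq:square},
\[
\e(w\phi)=2^{-\ell}\,\e\Bigl(Z\sum_ID_I^2\Bigr)=\sigma^2S .
\]

Let $W=\e w=\sigma^2+(c-\mu)^2$. The Minkowski and Cauchy--Schwarz inequalities give
\[
\|w\|\le(\kappa^{1/4}\sigma+|c-\mu|)^2\le(\sqrt\kappa+1)W\le2\sqrt\kappa\,W .
\]
With bars denoting averages over $\bsx_1,\dots,\bsx_n$, we have
$S^*\,\overline w=\overline{w\phi}$, and hence
\[
WS^*-\sigma^2S=\bigl(\overline{w\phi}-\e(w\phi)\bigr)+S^*(W-\overline w).
\]
Each term on the right has norm at most $2^r\|w\|/\sqrt n$. Thus
$\|S^*-\sigma^2S/W\|\le2^{r+2}\sqrt{\kappa/n}$ for every $c$. Finally
$|\sigma^2S/W-S|\le(c-\mu)^2/W\le|c-\mu|/\sigma$, which has norm $n^{-1/2}$. The
total error is at most $2^{r+3}\sqrt{\kappa/n}\le1/m$.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $A$, and let $K$ be one plus the number of hits in $m$ probes of $A$. Then
\[
\e K\le(3+mT_A)/2\qquad\text{and}\qquad\e(T_A/K)\le3/m .
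\]
\end{lemma}

\begin{proof}
Given the pool, $K-1$ is binomial with parameters $m$ and $S^*/2$, and
$\e|S^*-T_A|\le1/m$ by Lemma~\ref{lem:pool}. This gives the first bound. A
binomial $(m,\pi)$ variable $X$ satisfies $\pi\,\e(1/(1+X))\le1/(m+1)$. Hence
$\e(S^*/K)\le2/m$, and $T_A/K\le S^*/K+|T_A-S^*|$.
\end{proof}

\subsection{An estimator in three rounds}

The estimator has a second integer parameter $B\ge1$. Each round builds one new
pool and uses it for all of that round's probes. The sets probed in a round are
thus independent of its pool. Groups and cells may be empty.

\begin{description}
\item[Round 1.] Assign the variables independently and uniformly to $B$ groups.
Probe each group $G$ a total of $m$ times, and let $K_G$ be one plus the number of
hits. Assign the members of $G$ independently and uniformly to $K_G$ \emph{cells}.
\item[Round 2.] Probe each cell $H$ a total of $m$ times, and let $L_H$ be one
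plus the number of hits. Sort the cells so that $L_H$ is nondecreasing.
\item[Round 3.] Probe each cell $H$ a total of $mL_H$ times. For each list
$(H_1,\dots,H_\ell)$ of $\ell\le r$ distinct cells in sorted order, let
$\hat S(H_1,\dots,H_\ell)$ be its average score over the probes of $H_1$.
\end{description}

To get $\hat T_u$, apply~\eqref{eq:incexc} to the cells that meet $u$, with
$\hat S$ in place of $S$. In particular, $\hat T_j$ is twice the proportion of hits
in Round 3 for the cell containing $j$.

\begin{lemma}\label{lem:error}
Let $q=q(B)=\e\min(1,|U|/B)$, so that $q\le\nu(f)/B$. Then
$\|\hat T_u-T_u\|\lesssim q+1/m$ for $1\le|u|\le r$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the union of the cells that meet $u$. We first compare
$T_{\bar u}$ with $T_u$.

Fix $j\in u$. Let $G$ be its group, and let $A$ be the set of the other variables
in its cell. Put $\theta_i=\Pr(i\in U,\ |U|\le B)$. Then
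\[
q=\Pr(|U|>B)+\frac1B\sum_i\theta_i\qquad\text{and}\qquad
T_A\le q+\sum_{i\in A}\theta_i .
\]
Two distinct variables both lie in $A$ with probability at most $B^{-2}$. For one
variable $i\ne j$, we use $\theta_i\le T_G$ when $i\in G$, and we apply
Lemma~\ref{lem:count} conditionally on the groups. This gives
\[
\theta_i\Pr(i\in A)=\e\Bigl(1_{i\in G}\frac{\theta_i}{K_G}\Bigr)
\le\e\Bigl(1_{i\in G}\frac{T_G}{K_G}\Bigr)\le\frac3{mB}.
\]
Therefore $\e(\sum_{i\in A}\theta_i)^2\le q^2+3q/m$, and so $\|T_A\|\le2q+2/m$.
Monotonicity and subadditivity now yield
\[
\|T_{\bar u}-T_u\|\le2r(q+1/m).
\]

Next we compare $\hat T_u$ with $T_{\bar u}$. Condition on Round 1, and fix one of
the at most $2^r$ sets of cells that appear in~\eqref{eq:incexc}. Round 2 sorts it
as $(H_1,\dots,H_\ell)$. Given that round and the third pool, $\hat S$ averages
$mL_{H_1}$ independent scores with mean $S^*$ and variance at most $2^rS^*$. Since
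$S\le T_{H_1}$, Lemma~\ref{lem:pool} gives
\[
\e\bigl((\hat S-S)^2\mid\text{Rounds 1, 2}\bigr)
\le\frac1{m^2}+\frac{2^r(T_{H_1}+1/m)}{mL_{H_1}}
\le\frac{1+2^r}{m^2}+\frac{2^r}m\sum_{i=1}^\ell\frac{T_{H_i}}{L_{H_i}} .
\]
The last sum does not depend on the sorting. Its mean over Round 2 is at most
$3r/m$ by Lemma~\ref{lem:count}. Hence $\|\hat T_u-T_{\bar u}\|\lesssim1/m$.
\end{proof}

\begin{proposition}\label{prop:seq}
Under the conditions of Theorem~\ref{thm:main},
$\nseq_1\lesssim(\kappa+\nu)/\eps^2$, and
$\nseq_r\lesssim\kappa/\eps^2+(\nu/\eps)^r$ for $r\ge2$.
\end{proposition}

\begin{proof}
Let $J=\sum_GK_G$ be the number of cells, and let $\Lambda=\sum_HL_H$. The groups
partition $\cd$ and so do the cells. Lemma~\ref{lem:count} therefore gives
\[
\e J\le\frac{3B+m\nu(f)}2\qquad\text{and}\qquad
\e(\Lambda\mid\text{Round 1})\le\frac{3J+m\nu(f)}2 .
\]
The pools and probes take $6n+m(B+J+\Lambda)$ evaluations. For $r=1$ there are no
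others, and the expected cost is
\begin{equation}\label{eq:cost}
\lesssim(\kappa+\nu(f))m^2+mB .
\end{equation}
Take $B=\lceil m\nu\rceil$, so that $q\le1/m$, and take $m=\lceil C/\eps\rceil$
with $C$ large enough, depending on $r$. The case $r=1$ follows from
Lemma~\ref{lem:error}.

For $r\ge2$ we use the same $B$ and $m$, but we repeat Round 1, with a new pool
each time, until $J\le4B$. Since $\e J\le2B$, each attempt succeeds with
probability at least $1/2$. There are at most two attempts on average, and
conditioning on success at most doubles the mean squared errors.

It remains to count the evaluations that follow hits. Given Rounds 1 and 2, cell
$H$ has on average at most $L_H(mT_H+1)/2$ hits in Round 3. In a sorted list
$(H,H_2,\dots,H_\ell)$ with $\ell\ge2$ we have $L_H\le L_{H_2}$. So $L_H$ times the
number of such lists is at most $\Lambda J^{\ell-2}$. Summing over $H$ and $\ell$
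bounds the expected count by a constant times $(m\nu+J)\Lambda J^{r-2}$. Its mean
over Round 2 is $\lesssim B^r$. The whole cost is
$\lesssim\kappa m^2+mB+B^r\lesssim\kappa m^2+(m\nu)^r$.
\end{proof}

\subsection{Unknown mean dimension}

A bound on $\nu(f)$ is rarely available before the indices have been estimated.
For single variables none is needed. The next theorem also controls all $d$ errors
at once.

\begin{theorem}\label{thm:adapt}
Let $d\ge1$, $\kappa\ge1$ and $0<\eps<1$. There is a sequential procedure which,
for every $f$ with $\kappa(f)\le\kappa$, has $\max_j\|\hat T_j-T_j\|\le\eps$ and
uses on average
\[
\lesssim\frac{\kappa+\nu(f)}{\eps^2}
\]
evaluations. With a further factor $\log(2d)$ in the cost, one can also have
$\e\max_j(\hat T_j-T_j)^2\le\eps^2$.
\end{theorem}

\begin{proof}
We choose $B$ from the data. For $i\ge0$ put $B_i=2^i\lceil\kappa\rceil m$. Let
$t_i=\e T_A$, where $A$ contains each variable independently with probability
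$1/B_i$. Then $t_i=\e(1-(1-1/B_i)^{|U|})$, so $q(B_i)/2\le t_i\le q(B_i)$.

For $i=0,1,\dots$, apply Lemma~\ref{lem:ratio} with $256mB_i$ new replicates. This
gives $\hat t_i$ with $\|\hat t_i-t_i\|\le2^{-i/2}/(4m)$. Stop at the first $i$
with $\hat t_i\le2/m$, and set $B=B_i$.

Once $B_i\ge m\nu(f)$ we have $t_i\le1/m$, and by Chebyshev's inequality the search
continues with probability at most $1/16$. Hence $\e B\lesssim m(\kappa+\nu(f))$.
The search itself costs $\lesssim mB$. Moreover
\[
q(B)\le\frac4m+2\Bigl(\sum_i(\hat t_i-t_i)^2\Bigr)^{1/2},
\]
so $\|q(B)\|\le5/m$. Now run the three rounds with this $B$. Apply
Lemma~\ref{lem:error} and~\eqref{eq:cost} conditionally on $B$, with
$m\asymp1/\eps$, to get the first claim.

For the second claim, take coordinatewise medians of
$R=\max(4,\lceil\log_2d\rceil)$ independent runs. A median has squared error above
$y\ge\eps^2$ only if at least half of the runs do. That has probability at most
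$(4\eps^2/y)^{R/2}$. The largest squared error thus has mean at most
\[
16\eps^2+d\int_{16\eps^2}^\infty(4\eps^2/y)^{R/2}\,\mathrm dy\le32\eps^2 .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section the conditions of Theorem~\ref{thm:main} hold, with $\eps_r$ as
small as the arguments require. We consider any procedure that has the required
accuracy and has cost $N$. We identify points of $\{0,1\}^k$ with subsets of
$\{1,\dots,k\}$, and we write $b\oplus b'$ for their exclusive-or.

\subsection{Test functions}

Choose an integer $k$ and numbers $\rho$ and $p$ with
\begin{equation}\label{eq:params}
1\le k<d,\qquad0<\rho\le1/16,\qquad k\rho\le\nu/2,\qquad4\rho^2/\kappa\le p\le1 .
\end{equation}
A \emph{row law} is the distribution of a random function
$h:\{0,1\}^k\to\{-1,0,1\}$ with $\e h(b)=0$ and $\e h(b)^2=p$ for every $b$. Draw a
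table of $M$ independent rows $h_1,\dots,h_M$ from it.

Cut $[0,1]$ into $M$ equal intervals. Let $t(\bsx)$ index the one containing $x_d$,
and let $\psi(\bsx)=\pm1$ according to which half of it contains $x_d$. Let
$b(\bsx)$ consist of the indicators of $x_j\ge1/2$ for $j\le k$. Our test function is
\[
f(\bsx)=\psi(\bsx)+\sqrt{\rho/p}\;h_{t(\bsx)}(b(\bsx)).
\]
Evaluating $f$ is equivalent to reading one entry of the table.

The variables $\psi(\bsx)$, $t(\bsx)$ and $b(\bsx)$ are independent. As
$M\to\infty$, the law of large numbers gives $\mu\to0$, $\sigma^2\to1+\rho$ and
\[
\kappa(f)\to\frac{1+6\rho+\rho^2/p}{(1+\rho)^2}\le\frac{11}8+\frac\kappa4<\kappa
\]
in probability. For $u\subseteq\{1,\dots,k\}$ it also gives
\[
T_u\to\frac{\rho}{1+\rho}\,\beta_u,\qquad
\beta_u=\frac{\e(h(b)-h(b'))^2}{2p}\le1,
\]
where $b$ is uniform and $b'$ is $b$ with its bits in $u$ redrawn. Now
$\nu(f)\le1+\sum_{j\le k}T_j$, and the limit of the right side is below
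$1+k\rho\le\nu$. So $f\in\cf(d,\kappa,\nu)$ with probability tending to one.

Interrupt the procedure if it asks for more than $N'=\lfloor100N\rfloor$
evaluations. Its \emph{record} consists of its auxiliary random numbers and the
entries it has read, with their values. We write $\tv$ for total variation distance
and $\kl$ for Kullback--Leibler divergence.

\begin{lemma}\label{lem:test}
Suppose that two row laws have the same $(k,\rho,p)$, and that their values of
$\beta_u$ differ by at least $22\eps/\rho$ for some $u$ with $|u|\le r$. For all
large $M$, the two distributions $P$ and $P'$ of the record satisfy
$\tv(P,P')\ge0.9$ and $\kl(P\,\|\,P')\ge1$.
\end{lemma}

\begin{proof}
For $f\in\cf(d,\kappa,\nu)$, an interruption and an error above $10\eps$ each have
probability at most $0.01$. The two limits of $T_u$ differ by at least
$22\eps/(1+\rho)>20\eps$. Choosing the limit nearer to $\hat T_u$ is then a test,
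based on the record, whose error probabilities are at most $0.02+o(1)$. This proves
the first bound, and Pinsker's inequality gives the second.
\end{proof}

Each argument below involves finitely many row laws, so one $M$ serves for all of
them.

\subsection{The price of mean dimension}

\begin{proposition}\label{prop:nu}
$\nseq_1\gtrsim\nu/\eps^2$.
\end{proposition}

\begin{proof}
Take $k=\lceil\nu/2\rceil$, $\rho=1/16$ and $p=1$, which
satisfy~\eqref{eq:params}. Put $\gamma=22\eps/\rho\le1/4$. Let
\[
h(b)=(-1)^{\alpha_0+\alpha_1b_1+\dots+\alpha_kb_k}
\]
for independent bits $\alpha_0,\dots,\alpha_k$. Then
$\beta_{\{j\}}=\Pr(\alpha_j=1)$. Under $P_0$ all of the bits are fair. Under $P_j$,
for $1\le j\le k$, the bit $\alpha_j$ has mean $1/2+\gamma$ and the others are fair.
Write $\eta_{tj}=2\alpha_j-1$ for row $t$.

Reading an entry reveals one linear equation modulo $2$ in the bits of its row.
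Under $P_0$, given the record, the rows are independent and each is uniform on the
solutions of its equations. So each $\eta_{tj}$ is either determined or
conditionally fair. Let $R_j$ be the set of rows in which it is determined. A row
has no more determined bits than equations, and hence $\sum_j|R_j|\le N'$.

For the whole table, the likelihood ratio of $P_j$ to $P_0$ is
$\prod_t(1+2\gamma\eta_{tj})$. For the record it is the conditional expectation of
this under $P_0$, which is $\prod_{t\in R_j}(1+2\gamma\eta_{tj})$. For $\eta=\pm1$,
\[
\log(1+2\gamma\eta)=\tfrac12\log(1-4\gamma^2)+\eta\tanh^{-1}(2\gamma).
\]
Also $\eta_{tj}1_{t\in R_j}=\e_0(\eta_{tj}\mid\text{record})$ has mean zero under
$P_0$. Therefore
\[
\kl(P_0\,\|\,P_j)=-\tfrac12\log(1-4\gamma^2)\,\e_0|R_j|\le4\gamma^2\,\e_0|R_j| .
\]
Summing over $j$ and using Lemma~\ref{lem:test} gives $k\le4\gamma^2N'$.
\end{proof}

\subsection{Kurtosis and fixed designs}

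We need to know how many different sets of $r$ variables a design can compare.
For $r=1$ the next lemma follows from the fact that a forest has fewer edges than
vertices. The main work is to reduce other odd $r$ to that fact.

\begin{lemma}\label{lem:cover}
Let $Q\subseteq\{0,1\}^k$. The number of sets of size $r$ of the form
$b\oplus b'$ with $b,b'\in Q$ is $\lesssim|Q|\,k^{\lfloor r/2\rfloor}$.
\end{lemma}

\begin{proof}
The number is at most $\min(|Q|^2,k^r)\le|Q|k^{r/2}$, which settles even $r$. Let
$r=2a+1$. We may suppose that the number is positive and that $k$ exceeds a
constant depending on $r$. For each such set choose one pair $\{b,b'\}$ that
produces it, and make that pair an edge labeled by the set. We must bound the
number of edges in this graph. Discard its isolated vertices.

Let $X$ be a random endpoint of a uniformly chosen edge. Its entropy satisfies
$\ent(X)\le\log(2k^r)\le(r+1)\log k$. Reveal the coordinates of $X$ in an
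independent uniformly random order. The expected conditional entropies of the
successive coordinates are nonincreasing, and they sum to $\ent(X)$. So the set $R$
of the first $\lfloor k/2\rfloor$ coordinates satisfies
\begin{equation}\label{eq:entropy}
\e_R\sum_{j=1}^k\ent(X_j\mid X_R)\le\ent(X)\le(r+1)\log k .
\end{equation}

Given $R$, sort the vertices into \emph{classes} according to their values on $R$.
Within a class, let $\pi_j\le1/2$ be the conditional probability of the rarer value
of $X_j$. Call $j$ \emph{heavy} in that class if $\pi_j>k^{-1/5}$, and
\emph{light} otherwise. A vertex \emph{owns} $j$ if $j$ is light in its class and
the vertex takes the rarer value there. The conditional entropy of a light
coordinate is at least $\pi_j(\log k)/5$, and that of a heavy one is at least
$k^{-1/5}\log2$. By~\eqref{eq:entropy}, $X$ owns at most $5(r+1)$ coordinates on
average, and its class has $\lesssim k^{1/5}\log k$ heavy coordinates on average.

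Put $g=40(r+1)3^r$. Call an edge \emph{good} if its endpoints are in one class, that
class has at most $k^{1/4}$ heavy coordinates, and each endpoint owns at most $g$
coordinates. The label of the random edge misses $R$ with probability at least
$3^{-r}$, and then the first condition holds. By Markov's inequality each of the
other two fails with probability at most $3^{-r}/4$. We can therefore fix $R$ so
that a fraction at least $3^{-r}/2$ of the edges are good.

Every light coordinate in the label of a good edge is owned by exactly one
endpoint. Labels determine edges, so it is enough to count the labels of good edges
in the following three cases.

First, suppose that one endpoint owns at least $a+1$ coordinates of the label. The
label is specified by that endpoint, by $a+1$ coordinates that it owns, and by $a$
other coordinates. There are at most $|Q|2^gk^a$ possibilities.

Second, suppose that the label has $i\ge2$ heavy coordinates. One endpoint owns at
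least half of the $r-i$ light ones. The label is specified by that endpoint, some
coordinates that it owns, $i$ heavy coordinates of its class, and at most $(r-i)/2$
others. There are $\lesssim|Q|k^{i/4+(r-i)/2}\le|Q|k^a$ possibilities.

In the remaining case the label is $v\cup\{j\}$, where $j$ is heavy, $|v|=2a$, and
each endpoint owns $a$ members of $v$. For fixed $v$ these labels are linearly
independent modulo $2$, whereas the labels around a cycle sum to zero. The edges for
this $v$ thus form a forest, and they are no more numerous than the vertices they
touch. A given vertex is touched for at most $2^gk^a$ sets $v$. Summing over $v$
gives at most $|Q|2^gk^a$ edges.
\end{proof}

For the rest of this section we take
\begin{equation}\label{eq:rhok}
\rho=22\cdot2^r\eps\qquad\text{and}\qquad
k=\min\bigl(d-1,\lfloor\nu/(2\rho)\rfloor\bigr).
\end{equation}
For small $\eps_r$ we have $\rho\le1/16$, $k\ge r$ and $k\asymp\min(d,\nu/\eps)$.

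\begin{proposition}\label{prop:kappa}
$\nseq_r\gtrsim\kappa/\eps^2$ and
$\nfix_r\gtrsim\kappa\eps^{-2}\min(d,\nu/\eps)^s$.
\end{proposition}

\begin{proof}
Let $p=4\rho^2/\kappa\asymp\eps^2/\kappa$. Under each of the following laws a row
is identically zero with probability $1-p$. Under $P_0$ a nonzero row consists of
independent fair signs. Under $P_u$, for $u\subseteq\{1,\dots,k\}$ with $|u|=r$, a
nonzero row has one independent fair sign for each pair $\{b,b\oplus u\}$, shared by
the two entries. Then $\beta_u=1-2^{-r}$ under $P_0$ and $\beta_u=1-2^{1-r}$ under
$P_u$. The difference is $2^{-r}=22\eps/\rho$, so Lemma~\ref{lem:test} applies.

Couple the two tables so that they have the same zero rows. The records then agree
until a nonzero row is entered. Each new row entered is nonzero with probability
$p$. Hence $0.9\le\tv(P_0,P_u)\le pN'$, which is the first claim.

In a fixed design, the set $Q_t$ of entries read in row $t$ does not depend on the
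table. Those entries have the same joint law under $P_0$ and $P_u$ unless
$u=b\oplus b'$ for some $b,b'\in Q_t$. In that case the two laws are within $p$ in
total variation. Therefore
\[
0.9\le\tv(P_0,P_u)\le p\,\e\,\#\{t:u\in Q_t\oplus Q_t\}.
\]
Sum over $u$, and use Lemma~\ref{lem:cover} together with $\sum_t|Q_t|\le N'$. The
result is $\binom kr\lesssim pN'k^{\lfloor r/2\rfloor}$, and so $N'\gtrsim k^s/p$.
\end{proof}

\subsection{Sequential designs for interactions}

A sequential procedure does well on the last example, because it can stay in a
nonzero row once it finds one. To prevent that we scatter the nonzero entries
through the table.

We use the edge isoperimetric inequalities of \citet{rashtchian22}. Let $r\ge2$ and
$a=\lfloor r/2\rfloor$. They show that a set $Q\subseteq\{0,1\}^k$ with
$2^a\le|Q|<2^k$ contains $\lesssim(k\lambda)^a|Q|\log_2|Q|$ pairs at Hamming
distance at most $r$, where
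$\lambda=\lceil2\log_2|Q|/(\log_2k-\log_2\log_2|Q|)\rceil$. If $k$ is large and
$|Q|\le k^r$, then $\lambda\lesssim1$, and the number of pairs is
\begin{equation}\label{eq:iso}
\lesssim|Q|\,k^a\log k .
\end{equation}
This also holds trivially when $|Q|<2^a$.

\begin{proposition}\label{prop:inter}
If $r\ge2$ and $d\ge\nu/\eps$, then $\nseq_r\gtrsim\Phi_r/\log(\nu/\eps)$.
\end{proposition}

\begin{proof}
Now~\eqref{eq:rhok} gives $k\asymp\nu/\eps$, which is large when $\eps_r$ is small.
Take $p=\max(4\rho^2/\kappa,\,k^{-a})$. Then $k^s/p$ has the order of the minimum in
$\Phi_r$. In view of Proposition~\ref{prop:kappa}, it suffices to prove
$N'\gtrsim k^s/(p\log k)$. Since $k^s/p\le k^r$, we may suppose that $N'\le k^r$. We
may also suppose that no entry is read twice.

Under $P_0$ let all entries be independent, equal to $0$ with probability $1-p$ and
to a fair sign otherwise. Under $P_u$, for $|u|=r$, draw one such value for each
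pair $\{b,b\oplus u\}$ in each row. The values of $\beta_u$ are as in the previous
proof, and Lemma~\ref{lem:test} applies.

Fix the auxiliary random numbers. Consider a record in which every pair
$\{b,b\oplus u\}$ that was read in full shows equal values. It is at least as likely
under $P_u$ as under $P_0$, since its probability under $P_u$ omits some factors of
its probability under $P_0$. So $\tv(P_0,P_u)$ is at most the probability under
$P_0$ that such a pair is read and shows unequal values. At least one of those two
values is nonzero.

Call two entries \emph{neighbors} if they are in one row and at Hamming distance
$r$. For any entry $y$, let $V_y$ be the number of its neighbors that are read, and
let $V^+_y$ be the number of these that are nonzero. Summing over $u$ gives
\begin{equation}\label{eq:sumtv}
0.9\binom kr\le\e_0\sum_{y\text{ read}}V_y^+ .
\end{equation}

Under $P_0$, each newly read entry is nonzero with conditional probability $p$.
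Because $1+p(e-1)\le e^{2p}$, the quantity $\exp(V_y^+-2pV_y)$ is a supermartingale
as the entries are read. Its final value has mean at most one, and it equals one
when $V_y=0$. Hence
\[
\sum_y\e_0\bigl(1_{V_y>0}\exp(V_y^+-2pV_y)\bigr)\le\sum_yP_0(V_y>0)\le N'k^r\le k^{2r},
\]
where the sums are over the whole table. Jensen's inequality then gives
\[
\e_0\max_y\,(V_y^+-2pV_y)_+\le\log(1+k^{2r}).
\]
Applying~\eqref{eq:iso} in each row gives
$\sum_{y\text{ read}}V_y\lesssim N'k^a\log k$. With $pk^a\ge1$,
inequality~\eqref{eq:sumtv} becomes
\[
k^r\lesssim N'(pk^a+1)\log k\lesssim N'pk^a\log k .
\]
Since $r-a=s$, this is the required bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comparisons}\label{sec:compare}

When $d\le\nu/\eps$, part (b) of Theorem~\ref{thm:main} shows that the designs of
\citet{saltelli02} for $r\le2$, and the bilinear designs for larger $r$, have the
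best possible worst case order among fixed designs. This is consistent with the
difficulty that \citet{lopiano21} had in improving on the standard design. Any
further gain in order for these classes has to come from choosing points after
seeing function values.

For $r=1$ and $d\le\nu/\eps$, that gain has order $\kappa d/(\kappa+\nu)$. It is of
order $d$ when the mean dimension is bounded. It is also of order $d$ for the
indicator of an event with probability below $1/d$, whatever the mean dimension. If
$\kappa$ is bounded and $\nu=d$, then there is no gain, and the standard design has
the optimal order among all procedures.

Table~\ref{tab:exp} shows the dependence on $\eps$ when $\kappa$ and $\nu$ are held
fixed and $d$ is unrestricted. Sequential designs attain the Monte Carlo order
$\eps^{-2}$ exactly when $r\le2$, and fixed designs never do. Sequential designs
save a factor of about $1/\eps$ for $r\le3$, and at most a logarithmic factor for
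$r\ge4$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Largest set size & $r=1$ & $r=2$ & $r=3$ & $r\ge4$\\
\midrule
Fixed design      & $3$ & $3$ & $4$ & $\lceil r/2\rceil+2$\\
Sequential design & $2$ & $2$ & $3$ & $\lceil r/2\rceil+2$\\
\bottomrule
\end{tabular}
\caption{\label{tab:exp}
The exponent of $1/\eps$ in the minimax cost, for fixed $\kappa$ and $\nu$ and
$d\ge\nu/\eps$. The sequential entries for $r\ge3$ hold up to a factor
$\log(1/\eps)$. The others hold up to constants.}
\end{table}

\section{Conclusions}\label{sec:conc}

The number of function evaluations needed for all total Sobol' indices is governed
by the sum of the kurtosis and the mean dimension. The nominal dimension plays no
part in it, although forming the points and listing the answers still take time
that grows with $d$.

Two gaps remain, both for sequential designs with $r\ge2$. One is the logarithm in
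part (c) of Theorem~\ref{thm:main}. The other is the exact order when $d$ is much
smaller than $\nu/\eps$. Our constants were chosen to keep the proofs short, and we
have not studied the estimator numerically. The lower bounds use discontinuous
functions, so they do not rule out faster rates under quantitative smoothness
assumptions.

\end{document}
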